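# Phase separation of three-body constrained bosons in a double-well optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-body constrained bosons on a chain with alternating hoppings $t_1,t_2$ and on-site interaction $U$. The existing phase diagram assigns every incommensurate density to a superfluid or a pair superfluid. We prove that it misses a region of phase separation. For all $t_1,t_2>0$ and every sufficiently weak attraction, a first-order transition leads from the empty lattice to a self-bound liquid. As $U\to0^-$, the density jump and the binding energy per particle are asymptotic to $\sqrt3\,|U|\Lambda/(4\pi t_*)$ and $\sqrt3\,U^2\Lambda/(16\pi t_*)$, where $t_*=2t_1t_2/(t_1+t_2)$ and $\Lambda=\ln(t_*/|U|)$. The main step is a lower bound on the surface energy, which rules out a dilute gas of pairs or of larger clusters.

## I. Introduction

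Strong three-body loss in an optical lattice can forbid triple occupation of a site. Attractive bosons are then protected against collapse, and they can form a pair superfluid (PSF) as well as an ordinary superfluid (SF) [1]. A lattice of double wells adds the alternating hoppings of the Su-Schrieffer-Heeger chain.

Mondal, Greschner and Mishra [2] computed the phase diagram of this system with the density matrix renormalization group (DMRG), at $t_2/t_1=0.2$ and $0.6$. They found Mott, bond-ordered and pair-bond-ordered insulators at commensurate densities, and SF or PSF phases at all other densities. Their later work covered general hopping ratios at unit filling [3].

A separate line of work predicts that two-body attraction and three-body repulsion produce a self-bound liquid. This idea is due to Bulgac [4], and Guijarro *et al.* discussed it in one dimension [5]. Pastukhov derived perturbatively the logarithmic equation of state for pure three-body repulsion [6]. For a uniform chain with finite three-body repulsion, the liquid has been studied by DMRG and approximate theories [7] and by the Gutzwiller method [8]. Related rigorous work concerns repulsive gases in three dimensions [9] and mean-field limits with rescaled potentials [10]. To our knowledge, the first-order transition has not been proved in one dimension for fixed two- and three-body couplings.

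Here we prove it for the model of Ref. [2],

$$
\mathcal H=-\sum_x t_x\,(a_x^\dagger a_{x+1}+\mathrm{H.c.})+\frac U2\sum_x n_x(n_x-1),\qquad n_x\le2, \tag{1}
$$

where $t_x=t_1$ for odd $x$ and $t_x=t_2$ for even $x$. We also obtain the exact leading behaviour of the phase boundaries. An asymptotic equation of state is not enough for this purpose, because it cannot distinguish a liquid from a gas of large droplets. We therefore control the total energy with an error independent of the length of the chain.

Throughout, $t_1,t_2>0$ are fixed, $u=-U$, and

$$
t_*=\frac{2t_1t_2}{t_1+t_2},\qquad A=\frac{\pi t_*}{\sqrt3}.
$$

Positive constants $c,C$ depend only on $t_1,t_2$, and $f\asymp g$ means $cg\le f\le Cg$.

Section II treats the constraint and the attraction separately. Section III states and proves the result on the phase diagram, and Sec. IV concludes.

## II. Limiting cases

We use canonical boson operators and call a state *allowed* if all $n_x\le2$. An *interval* always consists of whole double wells $\{2j-1,2j\}$. For an interval $I$, let $N_I$ be the particle number and

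$$
T_I=\sum_{x,x+1\in I}t_x(a_x-a_{x+1})^\dagger(a_x-a_{x+1}),\qquad D_I=\frac12\sum_{x\in I}n_x(n_x-1).
$$

On allowed states of the whole chain, $\mathcal H+(t_1+t_2)N=T-uD$ as quadratic forms. Every bond term in $T$ is nonnegative, so cutting a bond can only lower the energy.

In first quantization, a *move* $X\to X'$ shifts one labelled particle by one site. Then $\langle T\rangle$ is the sum of $t_x|\psi(X)-\psi(X')|^2$ over unordered pairs related by a move. In particular, ground states can be taken nonnegative.

### A. The limit $U=0$

Let $E_0(n,\ell)$ be the minimum of $T_I$ over allowed $n$-particle states on an interval of length $\ell$. It is infinite if $n>2\ell$.

**Lemma 1.** (a) For $3\le n\le2\ell$, $\;E_0(n,\ell)\ge c\,n^3/[\ell^2\ln(8\ell/n)]$.

(b) As $n\to\infty$, uniformly in $\ell$, $\;E_0(n,\ell)\ge(1-o(1))\,An^3/(\ell^2\ln\ell)$.

For $t_1=t_2$ the constant $A$ agrees with Ref. [6]. The division into boxes below follows Lieb and Yngvason [11].

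*Proof.* We first show that for fixed $p\ge3$ and $b\to\infty$,

$$
E_0(p,b)\ge(1-o(1))\,\frac{A\,p(p-1)(p-2)}{b^2\ln b}. \tag{2}
$$

Let $|I|=b$ and give $I^p$ the uniform probability measure. For a triple $\gamma$ of labels, let $g_\gamma$ equal $b^2$ where the three coordinates coincide and zero elsewhere. Let $g$ be the average of the $g_\gamma$. Then $\langle g,1\rangle=1$, while $\langle g,\psi\rangle=0$ for allowed $\psi$. By Cauchy-Schwarz,

$$
|\langle1,\psi\rangle|^2=|\langle g-1,\psi\rangle|^2\le G\,\langle\psi,T\psi\rangle,\qquad G=\int_0^\infty\big(\langle g,e^{-\tau T}g\rangle-1\big)\,d\tau .
$$

Comparison with the uniform chain shows that the $j$th nonzero one-particle eigenvalue is at least $cj^2/b^2$. Hence $\|\psi\|^2-|\langle1,\psi\rangle|^2\le Cb^2\langle\psi,T\psi\rangle$, and $1/E_0(p,b)\le G+Cb^2$.

Let $q_\tau(x,y)$ be the one-particle heat kernel on $I$. If $\gamma$ and $\gamma'$ share $j$ labels, then

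$$
\langle g_\gamma,e^{-\tau T}g_{\gamma'}\rangle=b^{\,j-2}\sum_{x,y}q_\tau(x,y)^j .
$$

This equals $1$ for $j=0,1$. For $j=2$ it is the trace of $q_{2\tau}$, and these terms contribute at most $Cb^2$ to $G$. Therefore

$$
\frac1{E_0(p,b)}\le\binom p3^{-1}\int_0^\infty\Big(b\sum_{x,y}q_\tau(x,y)^3-1\Big)d\tau+Cb^2. \tag{3}
$$

Nash's inequality and the spectral gap give the standard bound $|q_\tau-1/b|\le C(1+\tau)^{-1/2}e^{-c\tau/b^2}$ [12]. So times outside $[\ln b,\,b^2/\ln b]$ contribute $O(b^2\ln\ln b)$ to the integral.

For the remaining times we compare with the kernel $q^\infty_\tau$ of the infinite chain. The lower band is $t_1+t_2-|t_1+t_2e^{2ik}|=t_*k^2+O(k^4)$. The Bloch integral therefore gives, uniformly in $x,y$,

$$
q^\infty_\tau(x,y)=(4\pi t_*\tau)^{-1/2}\big[e^{-(x-y)^2/4t_*\tau}+o(1)\big].
$$

By the method of images, $q_\tau\ge q_\tau^\infty$ on $I$ and $\sum_{y\in I}(q_\tau-q^\infty_\tau)=\sum_{y\notin I}q^\infty_\tau$. The last sum is $o(1)$ for all but $o(b)$ sites $x$. Since $q_\tau\le C\tau^{-1/2}$ in this range,

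$$
\sum_{x,y}q_\tau(x,y)^3=(1+o(1))\,\frac{b}{4\sqrt3\,\pi t_*\tau}.
$$

The integral in (3) is thus $(1+o(1))\,b^2\ln b/(6A)$, which proves (2).

Splitting the particles into two groups gives $E_0(p+p',b)\ge E_0(p,b)+E_0(p',b)$. Also $E_0(3,b)>0$ for every $b$, because constant functions are not allowed. With (2), this gives $E_0(p,b)\ge c(p-2)_+/(b^2\ln b)$ for all $p$ and $b$.

For (a), cut the interval into $k=\lceil n/4\rceil$ intervals of length at most $8\ell/n$. Their occupations satisfy $\sum_j(p_j-2)_+\ge n-2k\ge n/5$, and (a) follows.

For (b) we may assume $\ell/n\to\infty$, since (a) is stronger when $\ell/n$ is bounded. Fix an integer $q\ge3$ and cut into $k=\lfloor n/q\rfloor$ intervals of length $b=\ell/k+O(1)$. Let $L$ be the tangent to $(p-2)_+^3$ at $\bar p=n/k\in[q,2q]$. Then

$$
E_0(p,b)\ge(1-o(1))\,\frac{A\,L(p)}{(\ell/k)^2\ln\ell}\qquad\text{for all }p.
$$

For $p\le6q$ this follows from (2). For larger $p$ it follows from $E_0(p,b)\ge(p/12q)E_0(6q,b)$ and $L(p)\le12q^2p$. Finally, $\sum_jL(p_j)=k(\bar p-2)^3\ge(1-2/q)^3n^3/k^2$, and $q$ is arbitrary. ∎

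### B. Attraction without the constraint

Let $Q_h$ count the pairs of particles at distance at most $h$, so that $Q_0=D$.

**Lemma 2.** On an interval of length $\ell$, for every $a>0$,

$$
Q_h\le(2h+1)\Big[\frac{N^2}{2\ell}+aT+\frac{CN^3}{a}\Big].
$$

*Proof.* Every function on the interval satisfies $\max|f|^2\le\|f\|^2/\ell+2\|f\|\,\|\nabla f\|$, with norms in counting measure. Apply this to one coordinate of a normalized $n$-particle state. Each pair then lies within distance $h$ with probability at most $(2h+1)[1/\ell+C(\langle T\rangle/n)^{1/2}]$. Sum over pairs and use the arithmetic-geometric mean inequality. ∎

With $a=1/u$ and $\ell\to\infty$, the binding energy of $n$ particles is at most $Cu^2n^3$. This is the scaling of McGuire's bound states [13].

## III. General phase diagram at weak attraction

Let $e(\rho)$ be the ground-state energy per site of $T-uD$ in the thermodynamic limit. As for any bounded finite-range interaction, it is convex, continuous and independent of boundary conditions. Define the binding energy per particle by

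$$
\nu=-\lim_{\rho\to0}e(\rho)/\rho .
$$

The empty state ends at the chemical potential $\mu_c=-(t_1+t_2)-\nu$. The relevant scales are

$$
\Lambda=\ln\frac{t_*}u,\qquad \rho_0=\frac{\sqrt3\,u\Lambda}{4\pi t_*},\qquad \nu_0=\frac{\sqrt3\,u^2\Lambda}{16\pi t_*}=\frac{u\rho_0}4=\frac{A\rho_0^2}\Lambda .
$$

We call a periodic state of the infinite chain *homogeneous* if $N_I/|I|$ converges in probability to its mean density as $|I|\to\infty$. This includes SF and PSF phases, and also crystals of droplets.

**Theorem.** Fix $t_1,t_2>0$ and $0<\eta<1$. For all sufficiently small $u>0$ the following hold.

1. There is $\rho_c\in[(1-\eta)\rho_0,(1+\eta)\rho_0]$ such that $e(\rho)=-\nu\rho$ for $0\le\rho\le\rho_c$ and $e(\rho)>-\nu\rho$ for $\rho>\rho_c$. Thus the density jumps from $0$ to $\rho_c$ at $\mu_c$.
2. No homogeneous state of density $0<\rho<(1-\eta)\rho_0$ has energy density $e(\rho)$.
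3. The lowest energy of $n$ particles on the infinite chain is at least $-\nu n+c\nu_0\min(n,\Lambda^{2/5})$.

Moreover, as $u\to0$ with $s\ge0$ fixed,

$$
\frac{\nu}{\nu_0}\to1,\qquad \frac{e(s\rho_0)}{\nu_0\rho_0}\to\begin{cases}-s,&s\le1,\\ s^3-2s^2,&s\ge1.\end{cases} \tag{4}
$$

For the proof we work exactly at $\mu_c$. Put $K_I=T_I-uD_I+\nu N_I$, and let $\kappa(n,\ell)$ be its minimum over allowed $n$-particle states when $|I|=\ell$. The function $k(\rho)=e(\rho)+\nu\rho$ is convex, nonnegative and nondecreasing. Repeating a state periodically shows that

$$
\kappa(n,\ell)\ge\ell\,k(n/\ell)-C,\qquad K\ge0\ \text{ on finitely supported allowed states on }\mathbb Z. \tag{5}
$$

Cutting $I$ into intervals $J$ gives the operator inequality

$$
K_I\ge\sum_JK_J\ge\sum_J\kappa(N_J,|J|). \tag{6}
$$

We also use the lattice form of the IMS localization formula [14]. If $\psi\ge0$ and the real functions $\omega_\alpha(X)$ satisfy $\sum_\alpha\omega_\alpha^2=1$, then

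$$
\sum_\alpha\langle\omega_\alpha\psi,T\omega_\alpha\psi\rangle\le\langle T\rangle+C\langle|\nabla\omega|^2\rangle,\qquad|\nabla\omega|^2(X)=\sum_{X\to X'}|\omega(X')-\omega(X)|^2. \tag{7}
$$

Indeed, the excess for each pair $X,X'$ is exactly $t_x\psi(X)\psi(X')|\omega(X')-\omega(X)|^2$. The same inequality holds for $K$.

### A. Equation of state

**Lemma 3.** As $\rho\to0$, uniformly in $u\ge0$,

$$
e(\rho)\le(1+o(1))\frac{A\rho^3}{\ln(1/\rho)}-(1-o(1))\frac{u\rho^2}2 .
$$

*Proof.* Let $\lambda=\ln(1/\rho)$, $n=\lceil\lambda\rceil$ and $\ell=2\lfloor n/2\rho\rfloor$. Choose a normalized orbital $\varphi$ on $\ell$ sites that is flat except for linear ramps of length $\ell/\sqrt\lambda$, reaching zero at both ends. Then $\max\varphi^2=(1+o(1))/\ell$, and its kinetic energy is $O(\sqrt\lambda/\ell^2)=o(\rho^2/\lambda)$.

Introduce coordinates with $y(x+1)-y(x)=t_*/t_x$, so that $y(x+2)=y(x)+2$. For three particles, let $r$ be the distance of $(y(x_1),y(x_2),y(x_3))$ from the diagonal of $\mathbb R^3$. Put $R=1/(\rho\lambda^2)$, and let $f$ be $\ln(r/\lambda)/\ln(R/\lambda)$ truncated to $[0,1]$. In the spirit of Dyson's trial function [15], take

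$$
\psi=F\prod_i\varphi(x_i),\qquad F=\min_{\text{triples}}f .
$$

This state is allowed.

Under the product measure $\prod_i\varphi(x_i)^2$, the probability of $F\ne1$ is at most $Cn^3(R/\ell)^2=o(1)$. Conditioned on $x_1=x_2$, it is at most $CnR/\ell+Cn^3(R/\ell)^2=o(1)$. Hence $\|\psi\|\to1$. Since $\sum\varphi^4\ge1/\ell$, also $\langle D\rangle\ge(1-o(1))\,n\rho/2$.

The squared change of $F$ in a move is at most the sum of the squared changes of the $f$'s. A move across bond $x$ changes $y$ by $t_*/t_x$, and the mean of $t_x(t_*/t_x)^2$ is $t_*$. Also, $f$ varies only where $r\ge\lambda\to\infty$. So the lattice sum of $t_x(\Delta f)^2$ for one triple is a Riemann sum, bounded by

$$
(1+o(1))\,t_*\sqrt3\,\ell\int_\lambda^R\frac{2\pi r\,dr}{r^2\ln^2(R/\lambda)}=(1+o(1))\frac{6A\ell}\lambda .
$$

Multiplying by $\binom n3(\max\varphi^2)^3$ gives $(1+o(1))\,nA\rho^2/\lambda$. By the triangle inequality, the gradient of $\prod_i\varphi(x_i)$ does not affect this leading term. Now repeat the state periodically, and use that $e(\rho)/\rho$ is nondecreasing and $n/\ell\ge\rho$. ∎

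Divide the chain into *cells* of length $w=2\lceil\Lambda^{1/3}/2\rho_0\rceil$. Then

$$
\rho_0w\asymp\Lambda^{1/3},\qquad w^{-2}\asymp\nu_0\Lambda^{1/3},\qquad\ln w=(1+o(1))\Lambda .
$$

For $n$ particles on $\ell$ sites, write $s=n/(\rho_0\ell)$. Lemma 2 gives, on allowed states and for $0<\varepsilon<1$,

$$
T-uD\ge(1-\varepsilon)E_0(n,\ell)-2\nu_0sn-Cu^2n^3/\varepsilon. \tag{8}
$$

*Proof of (4).* Take $\ell=w$ and $\varepsilon=\Lambda^{-1/6}$. The last term in (8) is then $O(\Lambda^{-1/6})\,\nu_0s^2n$. If $n\ge\Lambda^{1/6}$, Lemma 1(b) gives $E_0\ge(1-o(1))\nu_0s^2n$. Otherwise $s=o(1)$. So there is $\delta=o(1)$ such that, for all $n$, the energy of a cell is at least

$$
\nu_0\rho_0w\,\big[(1-\delta)s^3-2s^2-\delta s\big].
$$

Summing over cells bounds $e(s\rho_0)/\nu_0\rho_0$ below by the convex envelope of the bracket. This gives the lower bound on $e$ in (4), and $\nu\le(1+o(1))\nu_0$. Lemma 3 gives the upper bound on $e$ for $s\ge1$, and $\nu\ge-e(\rho_0)/\rho_0\ge(1-o(1))\nu_0$. For $s<1$, use $e(s\rho_0)\le s\,e(\rho_0)$. ∎

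We record two further estimates. First, on allowed states of an interval $J$ made of one to six cells,

$$
N_J^3\le C\Lambda(1+w^2T_J),\qquad uD_J\le\tfrac12T_J+Cw^{-2}. \tag{9}
$$

The first inequality follows from Lemma 1(a). Combining it with Lemma 2 for $a=1/4u$ gives $w^2(T_J/2-uD_J)\ge(c-C\Lambda^{-1/3})s^3-Cs^2-C\ge-C$, which is the second.

Second, put $m=\lceil\Lambda^{2/5}\rceil$. For small $u$,

$$
\kappa(n,\ell)\ge\frac{\eta^2\nu_0n}{10}\qquad\text{if }\ n\le2m,\quad\rho_0\ell\ge m,\quad s\le1-\eta/3. \tag{10}
$$

To see this, take $\varepsilon=\Lambda^{-1/10}$, which makes the last term in (8) $o(\nu_0n)$. If $s\le1/4$, dropping $E_0$ leaves $\kappa\ge(1/2-o(1))\nu_0n$. If $s>1/4$, then $n>m/4$ and $\ell<8m/\rho_0$. Lemma 1(b) then gives $\kappa\ge[(1-s)^2-o(1)]\nu_0n$.

### B. Energy gained by cutting the chain

Summing (9) over cells gives an error proportional to the length. The next lemma shows that at $\mu_c$ this error does not accumulate.

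**Lemma 4.** For small $u$ and every interval $I$ made of cells, $K_I\ge-Cw^{-2}$ on allowed states.

We will join many copies of a low-energy state at a cost $Cw^{-2}$ per copy, and then use $K\ge0$.

*Proof.* Let $\Omega$ be the infimum of $\langle K_I\rangle$ over all such intervals and states. It is finite by (5). Choose $I$ and $\psi\ge0$ with $\langle K_I\rangle\le\Omega+w^{-2}$. By (9), we may assume that $I$ has at least seven cells.

At each end, call the last three cells $Z,W,B$, with $B$ outermost, and let $E$ be their union. Every operation below is carried out at both ends.

*Step 1: fixing the density at the ends.* Let $\chi$ be a tent function of height one on $B$, vanishing at its end sites. Put

$$
w'=\sum_x\chi(x)^2\asymp w,\qquad S=\Big(1+\sum_x\chi(x)^2n_x\Big)^{1/2}.
$$

Moving a particle from $x\in B$ changes $S$ by at most $C(\chi(x)+1/w)/(wS)$. Since $N_B\le2w$, we get $|\nabla S|^2\le Cw^{-2}$.

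Let $\xi(v)=\cos(\pi v/2)$ for $|v|<1$ and zero otherwise, so that $\sum_{\sigma\in\mathbb Z}\xi(v-\sigma)^2=1$. Apply (7) with the functions $\xi(S-\sigma)$, and replace $\psi$ by the normalized component of lowest energy. Now $\langle K_I\rangle\le\Omega+Cw^{-2}$. Each end has an integer $\sigma$ with $|S-\sigma|\le1$ on the support of $\psi$.

Because $K_I\ge K_E+K_{I\setminus E}\ge K_E+\Omega$, we have $\langle K_E\rangle\le Cw^{-2}$. Then (9) yields

$$
\langle T_E\rangle+u\langle D_E\rangle\le Cw^{-2},\qquad\langle N_E^3\rangle\le C\Lambda. \tag{11}
$$

Set $r=\sigma^2/w'$, which may differ at the two ends. Since $\sigma\le2+\sqrt{N_B}$ on the support of $\psi$, (11) gives $r\le C\rho_0$.

*Step 2: erasing the cells $B$.* Identify a nonnegative state with the probability law $P=\psi^2$ of its occupation numbers $\mathbf n$. Define

$$
M_x(\mathbf n)=(n_x+1)P(\mathbf n+\delta_x),\qquad d(M,M')=\|\sqrt M-\sqrt{M'}\|_2 .
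$$

Since $a_x\psi=\sqrt{M_x}$, bond $x$ has energy $t_x\,d(M_x,M_{x+1})^2$. The function $d^2$ is jointly convex and homogeneous of degree one. Hence $d$ cannot increase when the same random map is applied to both measures.

Let $\Pi$ be the map that erases both cells $B$, and put $\bar P=\Pi P$ and $\bar M_x=\Pi M_x$. At the remaining sites, $\bar M_x$ is the measure associated with $\bar P$. So the energies of the remaining bonds do not increase.

For $y\in B$ we have $\bar M_y=\Pi(n_yP)$, and therefore

$$
M^*:=\frac1{w'}\sum_y\chi(y)^2\bar M_y=\frac{\Pi[(S^2-1)P]}{w'} .
$$

As $|\sqrt{S^2-1}-\sigma|\le2$, this gives $d(M^*,r\bar P)^2\le4/w'$. For $x,y\in E$, summing along bonds gives $d(M_x,M_y)^2\le Cw\langle T_E\rangle\le C/w$. By convexity $d(\bar M_x,M^*)^2\le C/w$, and so

$$
d(\bar M_x,r\bar P)^2\le C/w\qquad(x\in W). \tag{12}
$$

*Step 3: matching the ends.* Let $\beta_x=0$ outside $W$ and at its innermost site. Let $\beta_x$ rise with slope at most $C/w$ and equal $\pi/2$ on the outer half of $W$.

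Keep each particle at $x$ with probability $\cos^2\beta_x$, and add an independent Poisson number of new particles with mean $r\sin^2\beta_x$. This is a position-dependent version of a standard operation on point processes [16]. Call it $\Gamma$, and put $P'=\Gamma\bar P$. The constraint may now fail inside $W$.

If $\bar P$ has generating function $\bar G(z)$, then $P'$ has generating function

$$
\bar G\big(1+(z-1)\cos^2\beta\big)\,\exp\sum_xr(z_x-1)\sin^2\beta_x .
$$

The measure $M_x$ is generated by the derivative with respect to $z_x$. Hence

$$
M'_x=\Gamma\big[\bar M_x\cos^2\beta_x+r\bar P\sin^2\beta_x\big]. \tag{13}
$$

For $a,b\ge0$, the function $(a^2\cos^2\beta+b^2\sin^2\beta)^{1/2}$ is Lipschitz with constant $1$ in $a$ and constant $2|a-b|$ in $\beta$. For bonds inside $W$ it follows that

$$
d(M'_x,M'_{x+1})\le d(\bar M_x,\bar M_{x+1})+\frac Cw\,d(\bar M_x,r\bar P).
$$

By (11) and (12), these bonds have total energy at most $Cw^{-2}$. The energies of the other bonds do not increase.

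At an end site, (13) reads $M'_x=rP'$. Place $J$ independent copies of $P'$ in a row, reflecting every second one. Reflection preserves the hopping pattern, and ends that meet have the same $r$. Each joining bond therefore has exactly zero energy. As a state on $\mathbb Z$, the row has kinetic energy at most $J(\langle T_I\rangle+Cw^{-2})+C$.

*Step 4: restoring the constraint.* Let $0\le\zeta\le1$ equal one on the cells $W$, vanish at distance $w/2$ or more from them, and have slope at most $C/w$. For particle $i$ put

$$
\theta_i=\frac\pi2\,\zeta(x_i)\max_{\gamma\ni i}\Big(1-\frac{\ln(1+\operatorname{diam}\gamma)}{\ln(1+\sqrt w)}\Big)_+ .
$$

Here $\gamma$ runs over triples of particles, and an empty maximum is zero. Delete the particles independently with probabilities $\sin^2\theta_i$. Every site holding three or more particles is emptied, so the resulting law is allowed.

The amplitude for deleting the set $Y$ is $\omega_Y=\prod_{i\in Y}\sin\theta_i\prod_{i\notin Y}\cos\theta_i$. In a move,

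$$
|\omega(X')-\omega(X)|^2=2-2\prod_i\cos(\Delta\theta_i)\le\sum_i(\Delta\theta_i)^2 .
$$

If $\Psi$ is the wave function of the row, the law of the survivors is obtained by summing $(\omega_Y\Psi)^2$ over the numbers, labels and positions of the deleted particles. The kinetic energy of $\sqrt F$ is subadditive in $F$. So by (7), deletion raises the kinetic energy by at most

$$
\frac C{\Lambda^2}\Big\langle\sum_\gamma(1+\operatorname{diam}\gamma)^{-2}\Big\rangle\le\frac C{\Lambda^2}\sum_{h=2,4,8,\dots}^{2\sqrt w+4}\frac{\langle\Theta_h\rangle}{h^2}. \tag{14}
$$

Only triples of diameter at most $\sqrt w+1$ lying in the cells $Z$ and $W$ contribute. The variable $\Theta_h$ counts the triples in these cells with diameter less than $h$. The slope of $\zeta$ has been absorbed using $w\gg\Lambda^2$.

The old particles in such a triple all come from one end of one copy, because different ends are separated by at least $w$ sites. We bound the expected count per end in four cases.

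- *Three old particles.* Two staggered partitions of $E$ into intervals of length at most $2h$ cover all such triples. By Lemma 1(a), their number is at most $Ch^2\Lambda\langle T_E\rangle$.
- *Two old particles.* Lemma 2 with $a=w\sqrt\Lambda$, together with (11), gives $\langle Q_h\rangle\le Ch\Lambda^{2/3}/w$. The new particle contributes a factor $C\rho_0h$.
- *One old particle.* The count is at most $C(\rho_0h)^2\langle N_E\rangle$.
- *No old particle.* The count is at most $C\rho_0^3h^2w$.

Each bound is at most $Ch^2\Lambda w^{-2}$. The sum in (14) has $O(\Lambda)$ terms, so (14) is at most $CJw^{-2}$.

Occupations outside the regions $E$ were never changed. Each copy loses at most $Cw^{-2}$ of attractive energy, by (11). The new particles raise $\nu N$ by at most $C\nu\rho_0w\le Cw^{-2}$ per copy. Applying (5) to the final state gives

$$
0\le J(\Omega+Cw^{-2})+C .
$$

Letting $J\to\infty$ proves the lemma. ∎

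### C. Surface energy

An interval that is too dilute to be filled by the liquid has a positive excess energy, however long it is.

**Lemma 5.** For small $u$, if $\ell$ is a multiple of $w$ and $m\le n\le(1-\eta)\rho_0\ell$, then $\kappa(n,\ell)\ge\eta^3\nu_0m/40$.

*Proof.* Let $\psi\ge0$ be a ground state on $I=\{1,\dots,\ell\}$. Order the particles from left to right and divide them into $J$ consecutive groups of fixed sizes $m_j\in[m,2m)$. Put $z_0=0$ and $z_J=\ell$. For $0<j<J$, let $z_j$ be the position of the last particle of group $j$. Define

$$
v_j=\frac{z_j-z_{j-1}}{\sqrt{m_j}},\qquad\omega_j=\frac{v_j}{|v|}.
$$

By Cauchy-Schwarz, $|v|^2\ge\ell^2/n$.

Call group $j$ *dilute* if $m_j\le(1-\eta/2)\rho_0(z_j-z_{j-1})$. In every configuration,

$$
\sum_{j\text{ not dilute}}\omega_j^2\le\frac{n^2}{(1-\eta/2)^2\rho_0^2\ell^2}\le\Big(\frac{1-\eta}{1-\eta/2}\Big)^2\le1-\frac\eta2. \tag{15}
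$$

A move changes only one ordered position, by one site. In an allowed configuration, at most four moves change a given $z_j$. Hence

$$
|\nabla\omega|^2\le\frac{CJ}{m|v|^2}\le\frac{C\rho_0^2}{m^2}\le Cw^{-2}.
$$

Now refine the partition to

$$
\omega_{jab}=\omega_j\,\xi(z_{j-1}/w-a)\,\xi(z_j/w-b),\qquad a,b\in\mathbb Z .
$$

For each $j$, at most eight moves affect the two new factors. Since $\sum_j\omega_j^2=1$, the bound $|\nabla\omega|^2\le Cw^{-2}$ still holds.

Call a label $(j,a,b)$ *good* if $m_j\le(1-\eta/2)\rho_0(b-a+2)w$. Whenever group $j$ is dilute and $\omega_{jab}\neq0$, the label is good. By (15), the good components $\omega_{jab}\psi$ have total squared norm at least $\eta/2$.

Consider a nonzero good component. Cut $I$ into the middle interval $I_0=((a+1)w,(b-1)w]$, two flanks of at most two cells centred at $aw$ and $bw$, and the remaining pieces on the left and right.

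Since $\rho_0w=o(m)$, goodness implies $m_j\le(1-\eta/3)\rho_0|I_0|$. On the support of the component, $I_0$ lies strictly between $z_{j-1}$ and $z_j$, so it holds at most $m_j$ particles. Together with the flanks it holds at least $m_j$.

Apply (10) to $I_0$. For each flank $F$, (9) gives $K_F\ge\nu N_F-Cw^{-2}$. Apply Lemma 4 to the two outer pieces. By (6), the normalized component has energy at least $\eta^2\nu_0m/10-Cw^{-2}$.

Every other normalized component has energy at least $-Cw^{-2}$, by Lemma 4. So (7) gives

$$
\kappa(n,\ell)\ge\frac{\eta^3\nu_0m}{20}-Cw^{-2}.
$$

The claim follows because $w^{-2}\asymp\nu_0\Lambda^{1/3}$, whereas $m\ge\Lambda^{2/5}$. ∎

### D. First-order transition

*Proof of the Theorem.* Equation (4) was proved in Sec. III A.

For statement 1, put $\rho_1=(1-\eta)\rho_0$ and suppose that $k(\rho_1)>0$. Keep $u$ fixed and choose a large multiple $\ell$ of $w$. Then $\kappa(n,\ell)>0$ for every $n\ge1$:

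- for $n<m$, by (10);
- for $m\le n\le\rho_1\ell$, by Lemma 5;
- for $n>\rho_1\ell$, because (5) gives $\kappa\ge\ell\,k(\rho_1)-C$.

Only finitely many $n$ occur, and $\kappa(0,\ell)=0$. So $\kappa(n,\ell)\ge\delta n$ for some $\delta>0$. By (6), $k(\rho)\ge\delta\rho$ for all $\rho$, which contradicts the definition of $\nu$. Hence $k(\rho_1)=0$.

On the other hand, (4) gives $k((1+\eta)\rho_0)=\nu_0\rho_0[(1+\eta)\eta^2+o(1)]>0$. The zero set of $k$ is therefore an interval $[0,\rho_c]$ with $\rho_c$ in the stated range.

For statement 2, suppose such a state exists. Take $|I|$ to be a multiple of both $w$ and the period of the state. Since bond terms are nonnegative, $\langle K_I\rangle\le|I|\,k(\rho)=0$. By homogeneity, $m\le N_I\le\rho_1|I|$ with probability tending to one as $|I|\to\infty$. Lemmas 4 and 5 then give $\liminf\langle K_I\rangle>0$, a contradiction.

For statement 3, place a finitely supported $n$-particle state inside a very long interval. Then apply (10) or Lemma 5 with $\eta=1/2$. ∎

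## IV. Conclusions

For every hopping ratio, the phase diagram of Eq. (1) contains a region at weak attraction where vacuum and liquid coexist. This region is absent from the diagram of Ref. [2]. The dimerization enters its leading asymptotics only through $t_*$, which equals $t_1/3$ and $3t_1/4$ for the two ratios studied there. The binding energy per particle of the liquid exceeds that of a pair by a factor of at least $c\ln(t_*/|U|)$. In particular, the PSF phase does not extend down to the empty lattice at weak attraction.

The theorem also gives $\nu/(|U|\rho_c)\to1/4$. For finite three-body repulsion and moderate attraction, Ref. [7] found this ratio to be close to $2/9$, the value of their decoupling approximation. For the constrained chain at weak coupling, the mean-field value $1/4$ is the exact limit.

We have not determined how far in $|U|$ the coexistence region extends, and our estimates improve only with $\ln(t_*/|U|)$. The result is therefore compatible with the PSF signatures reported in Ref. [2] at $U=-1.5t_1$ and $-4t_1$, and it does not affect the commensurate insulators. Locating the end of the first-order line, and proving superfluid correlations in the liquid, remain open.
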